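\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The exact threshold for the MMS property\\ in hypergraphs with equal codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
A hypergraph has the Manickam--Mikl\'os--Singhi (MMS) property if no vertex weighting with nonnegative sum leaves it with fewer nonnegative edges than its minimum degree. Huang and Sudakov proved that $r$-uniform hypergraphs with equal codegrees on $n>10r^3$ vertices have this property. We find the exact threshold for all large $r$: the property holds whenever $n>r^3+r+1-2\sqrt{r-1}$, and it can fail for the largest $n$ outside this range. For every $r\ge2$ we show that $n\ge r^3+r$ suffices. In both ranges only stars are extremal. We also prove a lower bound on the number of nonnegative edges that holds for every $n$ and is asymptotically tight below the threshold. Our constructions answer a question of Huang and Sudakov, whose cubic counterexamples were known to form an infinite family only conditionally.
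\end{abstract}

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph on $n$ vertices, and give its vertices real weights with nonnegative sum. Call an edge \emph{nonnegative} if its total weight is at least zero, and write $e^+(H)$ for the number of these edges. How small can $e^+(H)$ be? If one vertex has weight $n-1$ and all others have weight $-1$, then the nonnegative edges form a \emph{star}, by which we mean the family of all edges through one vertex. So we cannot guarantee more than the minimum degree $\delta(H)$.

\begin{definition}
A hypergraph $H$ has the \emph{MMS property} if $e^+(H)\ge\delta(H)$ for all vertex weightings with nonnegative sum.
\end{definition}

The name refers to the conjecture of Manickam, Mikl\'os and Singhi \cite{MM,MS} that the complete $r$-uniform hypergraph has this property for $n\ge4r$. Alon, Huang and Sudakov \cite{AHS} verified it for $n\ge 33r^2$, Chowdhury, Sarkis and Shahriari \cite{CSS} for $n\ge8r^2$, and Pokrovskiy \cite{P} for $n\ge10^{46}r$. Proofs of the full conjecture have just appeared in the preprints \cite{FC,WL,MMSproof}. The analogous statement for $k$-dimensional subspaces of $\mathbb F_q^t$ holds for $t\ge 3k$ \cite{CSS}, and for $t\ge2k$ when $q$ is large \cite{I}. The MMS property has also been studied for partial geometries \cite{IM}, and for regular graphs, random graphs and certain blow-ups \cite{D}.

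Complete hypergraphs and the hypergraphs of subspaces both have \emph{equal codegrees}: every two vertices lie in the same number $\lambda\ge1$ of edges. Huang and Sudakov \cite{HS} showed that this condition alone forces the MMS property once $n>10r^3$. To our knowledge their bound has not been improved. They also found a counterexample on $r^3-r^2+1$ vertices whenever $r-1$ and $r$ are both prime powers, so the linear bounds for complete hypergraphs do not carry over. It is not known whether there are infinitely many such $r$, and they asked for an unconditional infinite family of counterexamples with $n\sim r^3$. Our main result determines the threshold exactly for every large $r$.

\begin{theorem}\label{main}
The following holds for all sufficiently large $r$.
\begin{enumerate}
\item[(i)] Let $H$ be an $r$-uniform hypergraph with equal codegrees on
\[ n>r^3+r+1-2\sqrt{r-1} \]
vertices. Then $e^+(H)\ge\delta(H)$ for every weighting with nonnegative sum, and equality holds only if the nonnegative edges form a star.
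\item[(ii)] For $n=\lfloor r^3+r+1-2\sqrt{r-1}\rfloor$ there is a simple $r$-uniform $n$-vertex hypergraph with equal codegrees that does not have the MMS property.
\end{enumerate}
\end{theorem}

Our hypergraphs may have repeated edges, which are counted with multiplicity, and \emph{simple} means that there are none. Thus the threshold is the same under both conventions. The next theorem needs no assumption on the size of $r$ or $n$.

\begin{theorem}\label{alln}
Let $n\ge r\ge2$, and let $H$ be an $r$-uniform $n$-vertex hypergraph in which all codegrees equal $\lambda$. Every weighting with nonnegative sum satisfies
\[ e^+(H)\ \ge\ \min\Big\{\delta(H),\ \frac{n}{r^3}\big(\delta(H)-\lambda\big)\Big\}. \]
If $n\ge r^3+r$, then $e^+(H)\ge\delta(H)$, and equality holds only if the nonnegative edges form a star.
\end{theorem}

For $r\ge3$ and $n\ge r^2$ we show that the second term in the minimum is best possible up to a factor of $(n+r)/(n-r)$. For every $r\ge 3$ we also give a counterexample to the MMS property on $r^3-1$ vertices.

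Our proofs are spectral. The double counting behind \cite{CSS,HS} says that a weighting with sum zero is an eigenvector of the codegree matrix. Pairing it with its own positive part shows that the nonnegative edges span a hypergraph of large spectral radius. We then ask how many edges this requires, a question of the kind studied for graphs by Brualdi and Hoffman \cite{BH}, Stanley \cite{S} and Rowlinson \cite{R}. When the nonnegative edges are close to a star, we follow \cite{AHS,HS} and pass to the complement of a negative edge through its centre.

Section \ref{proofs} contains the proofs of Theorem \ref{alln} and Theorem \ref{main}(i). In Section \ref{tight} we give two constructions, the second of which proves Theorem \ref{main}(ii). We end with some open questions.

\section{Equal codegrees and the spectral radius}\label{proofs}

Let $H$ be $r$-uniform on an $n$-set $V$, with all codegrees $\lambda$. For $x\in\mathbb R^V$ and $A\subseteq V$ put $x(A)=\sum_{v\in A}x_v$. We give each edge \emph{mass} $1/\lambda$. For a family $G$ of edges, let $m(G)$ be its total mass, and abbreviate
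\[ \int_G\varphi(e)=\frac1\lambda\sum_{e\in G}\varphi(e). \]
Let $G(v)$ consist of the edges of $G$ through $v$, let $d_G(v)=m(G(v))$, and let $d_G(u,v)\le1$ be the mass of the edges of $G$ through two distinct vertices $u,v$. We use the parameters
\[ d=\frac{n-1}{r-1},\qquad \mu=d-1,\qquad c=\frac\mu r,\qquad s=\frac nr=(r-1)c+1,\qquad m_0=\frac{cs}{r}=\frac{n\mu}{r^3}. \]
Note that $d=s+c$. Every star has mass $d$, so $\delta(H)=\lambda d$, and for all $x,y\in\mathbb R^V$,
\begin{equation}\label{gram}
\int_H x(e)y(e)=\mu\langle x,y\rangle+x(V)y(V).
\end{equation}

Subtracting the average weight from each vertex creates no new nonnegative edge. It therefore suffices, also for the statements about equality, to treat weightings $w$ with $w(V)=0$. Let $F$ be the family of nonnegative edges, $m=m(F)$ and $f(v)=d_F(v)$. Call $w$ \emph{exceptional} if $m\le d$ and every vertex lies in a negative edge. If $w$ is not exceptional, then $m>d$ or $F$ contains a star, and there is nothing to prove. So throughout this section $w$ is exceptional.

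\subsection{A bound for every $n$}

We will show that $m\ge m_0$. After three preparatory lemmas we distinguish two cases, according to whether $\max_v f(v)$ exceeds $d/2$.

\begin{lemma}\label{eigen}
Let $Y$ be either the empty set or a negative edge, and let $G$ consist of the edges that are nonnegative or meet $Y$. There are $\rho\ge\mu$ and a nonzero vector $x\ge0$ vanishing on $Y$ such that, for every $v\notin Y$,
\begin{equation}\label{eig}
\int_{G(v)}x(e)=\rho x_v
\end{equation}
and
\begin{equation}\label{entry}
(\rho+1-d_G(v))\,x_v\le x(V).
\end{equation}
\end{lemma}

\begin{proof}
Obtain $w'$ from $w$ by changing the weights on $Y$ to zero, and let $g_v=\max\{w'_v,0\}$. If $Y=\emptyset$, then $w'(V)=0$ and $w'\ne0$. Otherwise $w'(V)>0$. In both cases $g\ne0$. Every edge satisfies $w'(e)\le g(e)$, and the edges outside $G$ satisfy $w'(e)=w(e)<0$. By \eqref{gram},
\[ \mu\|g\|^2\le\int_H g(e)w'(e)\le\int_G g(e)^2 . \]
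The right side is the quadratic form of the nonnegative symmetric matrix indexed by $V\setminus Y$ with diagonal entries $d_G(v)$ and off-diagonal entries $d_G(u,v)$. Its largest eigenvalue $\rho$ is thus at least $\mu$, and by the Perron--Frobenius theorem it has a nonnegative eigenvector $x$. This is \eqref{eig}. Since $d_G(u,v)\le1$, the left side of \eqref{eig} is at most $d_G(v)x_v+x(V)-x_v$, which gives \eqref{entry}.
\end{proof}

For $Z\subseteq V$, let $F_Z$ be the family of nonnegative edges disjoint from $Z$.

\begin{lemma}\label{avoid}
In the setting of Lemma \ref{eigen}, every set $Z\supseteq Y$ satisfies
\[ m(F_Z)\ge(s-|Z|)\min\Big\{1,\ \frac{1}{r\,x(V)}\int_{F_Z}x(e)\Big\}. \]
\end{lemma}

\begin{proof}
Put $s'=s-|Z|$. We may assume that $m(F_Z)<s'$. Choose $v\notin Z$ with $x_v$ maximal, and let $t=\max\{d_{F_Z}(v)-\rho/r,\,0\}$. We have $d_G(v)\le d_{F_Z}(v)+|Z|$ and $\rho+1-\rho/r\ge s$, so \eqref{entry} gives $(s'-t)x_v\le x(V)$.

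Each edge of $F_Z$ has $x(e)\le rx_v$, and by \eqref{eig} those through $v$ contribute at most $\rho x_v$ to the integral. Hence $\int_{F_Z}x(e)\le r(m(F_Z)-t)x_v$. Since $m(F_Z)<s'$, we have $s'(m(F_Z)-t)\le m(F_Z)(s'-t)$, and therefore
\[ s'\int_{F_Z}x(e)\le r\,m(F_Z)(s'-t)x_v\le r\,m(F_Z)\,x(V). \qedhere \]
\end{proof}

\begin{lemma}\label{offstar}
For a vertex $v$, let $k=d-f(v)>0$ and $m'=m-f(v)$. Then $m'\le k$ and
\begin{equation}\label{first}
m'\ge(s-1)\min\Big\{1,\ \frac cr-\frac ck\Big\}.
\end{equation}
If $c\ge r$, then also
\begin{equation}\label{second}
m'\ge(s-r)\min\Big\{1,\ \frac{c-r+1}{r}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The inequality $m'\le k$ restates $m\le d$. For \eqref{first} we may assume $k\ge r$. Take $Y=\emptyset$ and $Z=\{v\}$. Summing \eqref{eig} over all vertices gives $\int_Fx(e)=\rho x(V)/r$, and \eqref{entry} gives $x_v\le x(V)/k$. Thus
\[ \int_{F_Z}x(e)=\frac{\rho x(V)}r-\rho x_v\ge\mu\,x(V)\Big(\frac1r-\frac1k\Big), \]
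and Lemma \ref{avoid} yields \eqref{first}.

For \eqref{second}, let $Y=Z$ be a negative edge through $v$. For $y\in Y$ we have $x_y=0$, and so $\int_{H(y)}x(e)=x(V)$. Summing \eqref{eig} over $V\setminus Y$ gives
\[ \mu\,x(V)\le\int_G|e\setminus Y|\,x(e)\le r\int_{F_Z}x(e)+r(r-1)x(V). \]
Now apply Lemma \ref{avoid} and use $m'\ge m(F_Z)$.
\end{proof}

We turn to the case in which all degrees are small. For the rest of Section \ref{proofs}, let $\rho$ and $x$ be given by Lemma \ref{eigen} with $Y=\emptyset$. Put $c_*=\rho/r\ge c$ and $s_*=(r-1)c_*+1\ge s$, and scale $x$ so that $x(V)=s_*$. Summing \eqref{eig} gives
\begin{equation}\label{balance}
\sum_vf(v)x_v=c_*x(V)=c_*s_*.
\end{equation}
Let $P=\{v:x_v>1\}$ and
\[ E_+=\sum_{v\in P}f(v)(x_v-1),\qquad E_-=\sum_{v\notin P}f(v)(1-x_v),\qquad \Delta=E_--E_+=rm-c_*s_*. \]

\begin{lemma}\label{light}
Let $D=\max_vf(v)$. Then $\Delta\ge(d-2D)\sum_{v\in P}(x_v-1)$. In particular, if $D\le d/2$, then $m\ge m_0$.
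\end{lemma}

\begin{proof}
Since $\rho+1=s_*+c_*$, inequality \eqref{entry} says that $s_*(x_v-1)\le(f(v)-c_*)x_v$. For $v\notin P$ we use \eqref{eig} and the identity $\sum_{u\ne v}d_F(u,v)=(r-1)f(v)$ to get
\[ r(c_*-f(v))x_v=\sum_{u\ne v}d_F(u,v)(x_u-x_v)\le\sum_{u\in P}d_F(u,v)(x_u-1)+(r-1)f(v)(1-x_v). \]
Sum the first inequality over $P$ and the second over $V\setminus P$. By \eqref{balance},
\[ rs_*\sum_{v\in P}(x_v-1)\le r\sum_{v\in P}(f(v)-c_*)x_v=r\sum_{v\notin P}(c_*-f(v))x_v\le(r-1)(E_++E_-). \]
The first assertion follows because $rs_*\ge n>(r-1)d$, $E_++E_-=\Delta+2E_+$ and $E_+\le D\sum_{v\in P}(x_v-1)$. If $D\le d/2$, then $\Delta\ge0$, so $m\ge c_*s_*/r\ge m_0$.
\end{proof}

\begin{lemma}\label{heavy}
If $r\ge3$ and $f(v)>d/2$ for some $v$, then $m\ge m_0$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\rho\|x\|^2=\int_Fx(e)^2\le rm\|x\|^2$, so $m\ge c$. If $c\le1$, then $s\le r$ and $c\ge m_0$, and we are done. Assume $c>1$, and let $k,m'$ be as in Lemma \ref{offstar}. Then $m'\le k<d/2\le s-1$, so \eqref{first} becomes
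\begin{equation}\label{firstb}
m'\ge(s-1)c\Big(\frac1r-\frac1k\Big).
\end{equation}

We first rule out $n\ge r^3+r$. In that range $s\ge r^2+1$ and $c\ge r^2/(r-1)$, so \eqref{second} gives
\[ k\ge m'\ge(r^2-r+1)\frac{2r-1}{r(r-1)}>2r-1. \]
By \eqref{firstb}, $m'-k\ge\mu(1-r/k)-k$, and the right side is concave in $k$. Note that $\mu\ge r^3/(r-1)>4r+1$. At $k=2r-1$ the right side is positive, since $r^3>(2r-1)^2$. At $k=d/2$ it exceeds $(\mu-4r-1)/2>0$. Hence $m'>k$, a contradiction.

So $n\le r^3+r-1$, that is, $c\le r+1+1/r$. Since $m=d-k+m'$, inequality \eqref{firstb} reads
\[ m-m_0\ge\Psi(k):=d-k-\frac{(s-1)c}{k}-\frac cr . \]
The function $\Psi$ is concave for $k>0$, and
\[ \Psi(d/2)=\frac12+c\Big(\frac r2-2+\frac1r\Big)+\frac{2(r-1)c}{rd}>0 . \]
Indeed, this is clear for $r\ge4$. For $r=3$ we have $d\le4c$ and $c\le13/3$, so the expression is at least $5/6-c/6>0$. By concavity it is now enough to find $k_0>0$ such that $\Psi(k_0)\ge0$, and such that $m\ge m_0$ whenever $k\le k_0$.

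If $c\le r$, take $k_0=r$. Then
\[ \Psi(r)=d-r-m_0=\frac{r-1}r(c-1)(r-c)\ge0, \]
and $k\le r$ implies $m\ge d-r\ge m_0$.

If $c>r$, take $k_0=c+3/4$. Then
\[ \Psi(k_0)=\frac14+\frac{3(r-1)c}{4c+3}-\frac cr\ge\frac14+\frac65-\frac{13}9>0 . \]
Here $c-r+1<r$, so for $k\le k_0$ inequality \eqref{second} gives
\[ m-m_0\ge s-\frac34+\frac{(s-r)(c-r+1)}r-\frac{cs}r=r-\frac74-\frac{c-1}r\ge\frac54-\frac{10}9>0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
For $r\ge3$, Lemmas \ref{light} and \ref{heavy} give $m\ge m_0$.

For $r=2$ the hypergraph is a multiple of the complete graph, and $m_0=n(n-2)/8$. Order the weights as $w_1\ge\dots\ge w_n$. Some $i\le(n+1)/2$ has $w_i+w_{n+1-i}\ge0$, and $i\ge2$ because $F$ contains no star. In particular $n\ge3$. All $i(2n+1-3i)/2$ pairs $a<b$ with $a\le i$ and $b\le n+1-i$ are nonnegative. By concavity in $i$ we get $m\ge\min\{2n-5,(n^2-1)/8\}$. This implies $m\ge m_0$, since $2n-5>d\ge m$ for $n\ge5$, and $2n-5\ge m_0$ for $n=3,4$.

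As $\lambda m_0=\frac n{r^3}(\delta(H)-\lambda)$, the first assertion follows. If $n\ge r^3+r$, then $s\ge r^2+1$ and $c>r$, so $m_0\ge\mu+c/r>d$. Hence there is no exceptional weighting, which proves the second assertion.
\end{proof}

\subsection{The exact threshold}

In this subsection we prove Theorem \ref{main}(i). From now on, asymptotic notation refers to $r\to\infty$. By Theorem \ref{alln} we may assume that
\[ n=r^3+r+1-\ell\qquad\text{with an integer}\quad 2\le\ell<2\sqrt{r-1}, \]
and we must show that the exceptional weighting $w$ cannot exist. Put $N=r^2+1$. Then $s=N-o(1)$, $c=r+1+o(1)$, $\mu\ge r^2$ and $d=(1+o(1))r^2$. We first show that $x$ is close to the indicator vector $\one_X$ of an $N$-set $X$.

\begin{lemma}\label{stable}
There is a set $X$ of exactly $N$ vertices such that $\|x-\one_X\|_1=o(1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{offstar} to any vertex. By \eqref{second}, $k\ge(2-o(1))r$. Then \eqref{first} gives $k\ge(1/2-o(1))r^2$, and a second use of \eqref{first} gives $k\ge(1-o(1))r^2$. Hence $D\le d/3$ for large $r$, and Lemma \ref{light} shows that
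\[ 0\le E_+\le\frac d3\sum_{v\in P}(x_v-1)\le\Delta\le rd-cs=r-\frac{\mu(r+1-\ell)}{r^2}<\ell . \]
Since $\Delta\ge0$, we have $s\le s_*\le rd/c=r^2+r^2/\mu\le N$, so $x(V)=N-o(1)$. The same chain of inequalities gives $x_v\le 2$ for all $v$. By \eqref{eig}, therefore, $\rho x_v\le2rf(v)$, and so $x_v\le2f(v)/r$. With $X=\{v:x_v\ge1/2\}$ we obtain
\[ \|x-\one_X\|_1\le2\sum_vx_v|1-x_v|\le\frac4r(E_++E_-)\le\frac{12\ell}r=o(1). \]
It follows that $|X|=N+o(1)$, and so $|X|=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For a pair $uv$ let $q_{uv}=2x_ux_v+(x_u^2+x_v^2)/(r-1)$, and put $W=r\ell/2$. With sums over unordered pairs,
\[ \sum_{uv}d_F(u,v)q_{uv}=\int_Fx(e)^2\ge\mu\|x\|^2,\qquad \sum_{uv}d_F(u,v)=\binom r2m\le\binom r2d=\binom N2-W . \]
For the pairs inside $X$, choose numbers $a_{uv}\in[d_F(u,v),1]$ with sum $\binom N2-W$. Their total excess over $d_F(u,v)$ is at least the sum of $d_F(u,v)$ over all other pairs. By Lemma \ref{stable}, $q_{uv}=2+o(1)$ inside $X$ and $q_{uv}=o(1)$ elsewhere. Writing $\bar x$ for the restriction of $x$ to $X$, we conclude that
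\begin{equation}\label{shift}
\sum_{uv\subseteq X}a_{uv}q_{uv}\ge\mu\|\bar x\|^2 .
\end{equation}

The numbers $b_{uv}=1-a_{uv}$ lie in $[0,1]$ and have sum $W$. Put $b(v)=\sum_{u\in X\setminus\{v\}}b_{uv}$. Let $B$ be the symmetric matrix on $X$ with off-diagonal entries $b_{uv}$ and diagonal entries $b(v)/(r-1)$, so that $\bar x^TB\bar x=\sum b_{uv}q_{uv}$. Then \eqref{shift} is equivalent to
\[ (\one^T\bar x)^2\ge\bar x^TT\bar x,\qquad\text{where}\quad T=\theta I+B,\quad\theta=d-\frac{r^2}{r-1}=N-\frac{\ell-1}{r-1}. \]
The off-diagonal part of $B$ has Frobenius norm at most $\sqrt{2W}$, so all eigenvalues of $T$ are at least $r^2-\sqrt{r\ell}>0$. By Cauchy--Schwarz, $(\one^T\bar x)^2\le(\bar x^TT\bar x)(\one^TT^{-1}\one)$, and hence $\one^TT^{-1}\one\ge1$.

Let $y=B\one$, so that $y_v=\frac r{r-1}b(v)$ and $\one^Ty=r^2\ell/(r-1)$. Since $\theta\one=T\one-y$,
\[ \theta^2\le(T\one-y)^TT^{-1}(T\one-y)=\theta N-\one^Ty+y^TT^{-1}y . \]
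As $\theta(N-\theta)\le N(\ell-1)/(r-1)$, this gives $y^TT^{-1}y\ge(r^2-\ell)/(r-1)$. On the other hand, $b(u)+b(v)\le W+1$ for $u\ne v$, so
\[ \sum_vb(v)^2=\sum_{uv}b_{uv}\big(b(u)+b(v)\big)\le W(W+1). \]
Combining these estimates, we get
\[ \frac{r^2-\ell}{r-1}\le\frac{r^2}{(r-1)^2}\cdot\frac{W(W+1)}{r^2-\sqrt{r\ell}}, \]
which rearranges to
\[ \ell^2+\frac{2\ell}r\ge4(r-1)\Big(1-\frac\ell{r^2}\Big)\Big(1-\frac{\sqrt{r\ell}}{r^2}\Big)=4(r-1)-O(r^{-1/4}). \]
But $\ell^2$ is an integer smaller than $4(r-1)$, so $\ell^2\le4(r-1)-1$. For large $r$ this is a contradiction.
\end{proof}

\section{The tightness of Theorems \ref{main} and \ref{alln}}\label{tight}

We describe our examples fractionally. Partition the vertex set into classes $V_i$. The \emph{type} of an $r$-set $e$ is the vector with entries $t_i=|e\cap V_i|$. A \emph{template} assigns nonnegative rational masses to some types, and spreads each mass evenly over all sets of that type. The \emph{load} of a pair is the total mass of the sets containing it. Thus a type of mass $\nu$ contributes
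\[ \frac{\nu\,t_it_j}{|V_i||V_j|}\qquad\text{and}\qquad\frac{\nu\,t_i(t_i-1)}{|V_i|(|V_i|-1)} \]
to the load of a pair between $V_i$ and $V_j$, and of a pair inside $V_i$, respectively. The template is \emph{balanced} if all loads equal $1$. Clearing denominators turns a balanced template into a hypergraph with equal codegrees.

To avoid repeated edges we use the case $t=2$ of a theorem of Kuperberg, Lovett and Peled on $t$-designs \cite[Theorem 1.3]{KLP}. It gives an absolute constant $C_0$ such that, for all $2\le k\le v$, there is a simple $k$-uniform hypergraph on $v$ vertices with equal positive codegrees and at most $(C_0v)^{C_0}$ edges.

\begin{lemma}\label{simple}
Fix $C$ and let $r$ be sufficiently large. Consider a balanced template on at most $r^C$ vertices, with at most $C$ classes and $C$ types, whose masses have denominators at most $r^C$. Suppose there are at least $2^{r/5}$ sets of each type used. Then for some $\lambda$ there is a simple hypergraph with all codegrees $\lambda$ which has exactly $\lambda\nu$ edges of each type of mass $\nu$.
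\end{lemma}

\begin{proof}
Fix a type $t$. On each class with $t_i\ge2$ take a $t_i$-uniform hypergraph from the theorem just quoted, and on each other class take all $t_i$-subsets. Let $\mathcal D_t$ consist of all unions of one chosen set from each class. Equal codegrees imply equal degrees. Hence a uniform member of $\mathcal D_t$ contains any given pair with the same probability as a uniform set of type $t$.

We have $|\mathcal D_t|=r^{O(1)}$, and all masses are at most $n^2$. So there is an integer $\lambda=r^{O(1)}$ for which all the numbers $\lambda\nu/|\mathcal D_t|$ are integers of size $r^{O(1)}$. Take that many copies of each $\mathcal D_t$, and permute the vertices within the classes independently at random for each copy. All codegrees of the union equal $\lambda$. Two copies of $\mathcal D_t$ share an edge with probability at most $|\mathcal D_t|^22^{-r/5}$. By the union bound, the result is simple with positive probability.
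\end{proof}

Our first example uses the mechanism of the counterexamples in \cite{HS}, where the positive weight sits on a subdesign with just over $n/r$ vertices. Allowing a large codegree removes the arithmetic conditions needed there.

\begin{theorem}\label{warm}
For all $r\ge3$ and $n\ge r^2$ there are an $r$-uniform $n$-vertex hypergraph $H$, with all codegrees equal to some $\lambda$, and a weighting with sum zero such that
\[ e^+(H)\le\frac{n+r}{n-r}\cdot\frac n{r^3}\big(\delta(H)-\lambda\big). \]
If $n=r^3-1$, then $e^+(H)<\delta(H)$. If $r$ is large and $2r^2\le n\le r^3$, then $H$ can be taken simple.
\end{theorem}

\begin{proof}
Take two classes of sizes $p=\lfloor n/r\rfloor+1$ and $n-p$. Since $n\ge r^2$, we have $p>r$ and $p(r-1)\le n-1$, and hence also $n-p>r$. Give the type $(r,0)$ mass $\frac{p(p-1)}{r(r-1)}$, and the type $(1,r-1)$ mass $\frac{p(n-p)}{r-1}$. Every pair meeting the first class now has load $1$. The other pairs have load $\frac{p(r-2)}{n-p-1}\le1$, and we raise it to $1$ with the type $(0,r)$.

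Put weight $n-p$ on the vertices of the first class and $-p$ on the others. Since $n<rp$, only the type $(r,0)$ is nonnegative. Its mass is at most $\frac{(s+1)s}{r(r-1)}=\frac{n+r}{n-r}m_0$. For $n=r^3-1$ this mass is $r^2+r$, whereas $d=r^2+r+1-\frac1{r-1}$. The last assertion follows from Lemma \ref{simple}.
\end{proof}

To reach the exact threshold we follow the case of equality in Section \ref{proofs}. The bound $\sum b(v)^2\le W(W+1)$ is nearly attained when all pairs with $b_{uv}>0$ share a vertex. So the nonnegative edges should cover all pairs in a set $S$ of size $r^2$, and should give load $1-\eta$ to the pairs between $S$ and one more vertex, where $\eta\approx\ell/(2r)$. Most other edges must be only barely negative. We arrange this with four further classes.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\ell=\lceil2\sqrt{r-1}\rceil$, so that $n=r^3+r+1-\ell$. The classes will be a set $S$ of size $r^2$, a single vertex $u$, and sets $R_1,\dots,R_4$ of total size $h=r^3-r^2+r-\ell$.

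\medskip\noindent\emph{Step 1: parameters.} For a real number $\eta$ define
\[ \alpha=\frac{h-\eta(r-2)}{r-1},\qquad\beta=\eta r^2,\qquad\gamma=\frac{h-\beta(r-2)}{r-1}, \]
\[ \tau(\eta)=\frac\gamma{\gamma+\eta(r^2-1)}=\frac{h-\eta r^2(r-2)}{h+\eta(r^2-r+1)}. \]
Let $\eta_0=\ell/(2r)=(1+o(1))r^{-1/2}$. Substituting $\ell=2r\eta_0$ and expanding gives
\[ r\tau(\eta_0)(1-\eta_0)-(r+1-\ell)=\frac{\eta_0^2\,r(r^3-4r+2)+\eta_0(r^2+2r-1)-r(r^2-r+1)}{h+\eta_0(r^2-r+1)} . \]
Since $\eta_0^2\ge(r-1)/r^2$, the numerator is at least $\eta_0r^2-5r$. So the expression is at least $(1-o(1))r^{-3/2}$. Now set
\[ M=2\lfloor r^{4/5}\rfloor,\quad K=\lfloor r^{1/10}\rfloor,\quad L=\frac{M^2}4,\quad Q=2rL,\quad U=\lfloor Q\tau(\eta_0)\rfloor-2,\quad\eta=\frac{\lfloor\eta_0U\rfloor+1}U, \]
and use this $\eta$ in $\alpha,\beta,\gamma$. Then $Q=\Theta(r^{13/5})$, $U=(1-O(r^{-1/2}))Q$ and $\eta_0<\eta\le\eta_0+1/U$. On $[\eta_0,\eta]$ we have $\tau'=-1+o(1)$, so $U/Q\le\tau(\eta_0)-2/Q\le\tau(\eta)$. Equivalently,
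\begin{equation}\label{ctype}
\eta U(r^2-1)\le\gamma(Q-U).
\end{equation}
Also $r(U/Q)(1-\eta)$ differs from $r\tau(\eta_0)(1-\eta_0)$ by $O(r/Q)=o(r^{-3/2})$, so
\begin{equation}\label{total}
rU(1-\eta)>(r+1-\ell)Q .
\end{equation}
We record that $\alpha=r^2+1-3\eta+O(1/r)$ and $\gamma=r^2(1-\eta)+O(\sqrt r)$.

\medskip\noindent\emph{Step 2: class sizes and intersection sizes.} Let $\mathbf z=(L,\,L-1,\,L-M,\,L-M^2)$. The vectors
\[ \mathbf e=(1,0,0,0),\quad\mathbf t_0=(-1,1,0,0),\quad\mathbf t_1=(M-1,-M,1,0),\quad\mathbf t_2=(M-1,0,-M,1) \]
form a basis of $\mathbb Z^4$. If $\mathbf v=\xi\mathbf e+\xi_0\mathbf t_0+\xi_1\mathbf t_1+\xi_2\mathbf t_2$, then $\one\cdot\mathbf v=\xi$ and $\mathbf z\cdot\mathbf v=L\xi-\xi_0$. When $\xi$ is an integer, the \emph{random rounding} of $\mathbf v$ replaces each $\xi_j$ independently by $\lfloor\xi_j\rfloor$ or $\lceil\xi_j\rceil$, preserving its mean. The result is an integer vector within $O(M)$ of $\mathbf v$. It has the same coordinate sum as $\mathbf v$, and its product with $\mathbf z$ is $\lfloor\mathbf z\cdot\mathbf v\rfloor$ or $\lceil\mathbf z\cdot\mathbf v\rceil$.

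The products of $\mathbf z$ with $\frac{r-1}4(1,1,1,1)$ and $\frac{r-2}{12}(1,1,1,9)$ are $O(rM)$ and $-U+O(\sqrt rM^2)$, respectively. Since $\mathbf z\cdot(1,0,0,-1)=M^2$, adding multiples of $(1,0,0,-1)$ of size $O(\sqrt r)$ makes them exactly $0$ and $-U$. Rounding then gives $\mathbf a,\mathbf b\in\mathbb Z^4$ with
\begin{align*}
\mathbf a&=\tfrac r4(1,1,1,1)+O(M),&\one\cdot\mathbf a&=r-1,&\mathbf z\cdot\mathbf a&=0,\\
\mathbf b&=\tfrac r{12}(1,1,1,9)+O(M),&\one\cdot\mathbf b&=r-2,&\mathbf z\cdot\mathbf b&=-U.
\end{align*}
Fix an outcome $\mathbf n$ of the random rounding of $\alpha\mathbf a+\eta\mathbf b$. Then $\one\cdot\mathbf n=h$, and $\mathbf z\cdot\mathbf n=-\eta U$ because $\eta U$ is an integer. We let $|R_i|=n_i=(1+o(1))r^3/4$.

Next we define two random vectors. Let $\mathbf A$ be the random rounding of $(\mathbf n-\eta\mathbf b)/\alpha$. Put $\mathbf t_3=\mathbf t_2-\mathbf t_1=(0,M,-M-1,1)$. Let $\mathbf C$ be the random rounding of $(\mathbf n-\beta\mathbf b)/\gamma$ plus $K(\pm\mathbf t_1\pm\mathbf t_2\pm\mathbf t_3)$, where the signs are uniform and independent of each other and of the rounding. Both vectors always have coordinate sum $r-1$, and all their entries are $(1+o(1))r/4$. By construction and \eqref{ctype},
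\begin{equation}\label{means}
\alpha\,\E\mathbf A+\eta\mathbf b=\beta\mathbf b+\gamma\,\E\mathbf C=\mathbf n,\qquad\mathbf z\cdot\mathbf A=0,\qquad\mathbf z\cdot\mathbf C\le\Big\lceil\frac{\eta U(r^2-1)}\gamma\Big\rceil\le Q-U .
\end{equation}

\medskip\noindent\emph{Step 3: the template.} We start with the types below. In rows (A) and (C), the mass is divided among the values of the random vector according to their probabilities.
\[
\begin{array}{c|ccc|c}
 & S & u & R_1,\dots,R_4 & \text{mass}\\ \hline
\text{(A)} & 1 & 0 & \mathbf A & r^2\alpha\\
\text{(B)} & 1 & 1 & \mathbf b & \beta\\
\text{(C)} & 0 & 1 & \mathbf C & \gamma\\
\text{(D)} & r-1 & 1 & \mathbf 0 & (1-\eta)r^2/(r-1)
\end{array}
\]
By \eqref{means}, every pair between $S\cup\{u\}$ and some $R_i$ has load $1$. Pairs between $u$ and $S$ receive load $\eta$ from (B) and $1-\eta$ from (D). Pairs inside $S$ have load $(1-\eta)(r-2)/(r^2-1)<1$, and we raise it to $1$ with $r$-subsets of $S$.

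It remains to deal with the pairs inside $R_1\cup\dots\cup R_4$. For $1\le i\le j\le4$ let
\[ p_{ij}=\frac{r^2\alpha\,\E[A_iA_j]+\beta b_ib_j+\gamma\,\E[C_iC_j]}{n_in_j},\qquad \kappa_{ij}=r^2\alpha\Cov(A_i,A_j)+\gamma\Cov(C_i,C_j). \]
For $i<j$, the load of a pair between $R_i$ and $R_j$ is $p_{ij}$, and we claim that $p_{ij}<1$. Put $\pi_i=\beta b_i/n_i$. Then $\pi_i=(1/3+o(1))\eta$ for $i\le3$, and $\pi_4=(3+o(1))\eta$. By \eqref{means} and the estimates for $\alpha$ and $\gamma$,
\begin{align}
p_{ij}-\frac{\kappa_{ij}}{n_in_j}
&=\frac{r^2}\alpha\Big(1-\frac{\pi_i}{r^2}\Big)\Big(1-\frac{\pi_j}{r^2}\Big)+\frac{\pi_i\pi_j}\beta+\frac{(1-\pi_i)(1-\pi_j)}\gamma\notag\\
&=1+\frac{(\pi_i-2\eta)(\pi_j-2\eta)}{\eta r^2}+O(r^{-3}).\label{load}
\end{align}

The basis coordinates of $(\mathbf n-\eta\mathbf b)/\alpha$ are within $1/\alpha$ of those of $\mathbf a$, which are integers. So each basis coordinate of $\mathbf A$ has variance at most $1/\alpha$. It follows that the two roundings contribute $O(r^2M^2)$ to $\kappa_{ij}$, and only $O(r^2M)$ when $j=4$. The random signs contribute $\gamma K^2\sum_{k=1}^3(\mathbf t_k)_i(\mathbf t_k)_j$. The last sum is $-M^2+O(M)$ for $i<j\le3$, it is $O(M)$ for $j=4$, and it is always $O(M^2)$.

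For $i<j\le3$ the right side of \eqref{load} is $1+O(r^{-5/2})$, so the covariance term dominates:
\[ p_{ij}=1-(16+o(1))K^2M^2r^{-4}=1-\Theta(r^{-11/5}). \]
For $i<j=4$ the covariance term is $O(K^2Mr^{-4})=O(r^{-3})$, and \eqref{load} gives
\[ p_{i4}=1-(5/3+o(1))r^{-5/2}. \]
This proves the claim. The same estimates give $p_{ii}=1+O(r^{-11/5})$. Since $r^2\alpha\,\E A_i+\beta b_i+\gamma\,\E C_i=n_i(r^2+1-\pi_i)$, the load of a pair inside $R_i$ is
\[ \frac{n_ip_{ii}-(r^2+1-\pi_i)}{n_i-1}=1-\frac{4+o(1)}r . \]
For each $i<j$, raise the load between $R_i$ and $R_j$ to $1$ using sets with $\lfloor r/2\rfloor$ vertices in $R_i$ and $\lceil r/2\rceil$ in $R_j$. This adds only $O(r^{-11/5})$ to the loads inside these classes, so they stay below $1$. Finally, raise them to $1$ with $r$-subsets of each $R_i$.

The template is now balanced. It has six classes and a bounded number of types. Each type takes between $r/5$ and $r$ vertices from some class of size at least $r^2$. Each mass is obtained from integers of size $r^{O(1)}$ by a bounded number of arithmetic operations. Lemma \ref{simple} therefore turns the template into a simple hypergraph $H$ with equal codegrees.

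\medskip\noindent\emph{Step 4: the weights.} Let $\zeta$ take the value $Q$ on $S$, the value $U$ at $u$, and the value $z_i$ on $R_i$. By \eqref{total},
\[ \zeta(V)=r^2Q+U(1-\eta)>nQ/r . \]
So the weighting $w_v=\zeta_v-\zeta(V)/n$ has sum zero, and it makes every edge with $\zeta(e)\le Q$ negative. By \eqref{means} and $\mathbf z\cdot\mathbf b=-U$, this applies to all edges in rows (A), (B) and (C). It also applies to the edges inside $R_1\cup\dots\cup R_4$, for which $\zeta(e)\le rL<Q$.

Hence every nonnegative edge lies inside $S\cup\{u\}$. Counting pairs and using $\eta>\ell/(2r)$, we find that the mass $m$ of the nonnegative edges satisfies
\[ \binom r2m\le\binom{r^2+1}2-\eta r^2<\binom{r^2+1}2-\frac{r\ell}2=\binom r2d . \]
Thus $e^+(H)<\delta(H)$.
\end{proof}

\section{Concluding remarks}

Let $n_0(r)$ be the least integer such that every $r$-uniform hypergraph with equal codegrees on at least $n_0(r)$ vertices has the MMS property. Theorems \ref{alln} and \ref{warm} give $r^3\le n_0(r)\le r^3+r$ for all $r\ge3$, and Theorem \ref{main} gives
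\[ n_0(r)=r^3+r+2-\big\lceil2\sqrt{r-1}\,\big\rceil \]
for all large $r$. We have not computed how large $r$ must be, and we do not know the exact values for small $r\ge3$.

Our counterexamples have large codegree. For Steiner systems, that is, for $\lambda=1$, divisibility conditions may lower the threshold. In particular, we do not answer the question of Huang and Sudakov under the extra requirement $\lambda=1$, which their own examples meet.

Finally, Huang and Sudakov also considered weights on $k$-subsets and on $k$-dimensional subspaces. There the codegrees are not equal, and \eqref{gram} is replaced by an identity involving several eigenspaces. It would be interesting to adapt Lemma \ref{eigen} to that setting.

\end{document}
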